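\documentclass[10pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amsthm,amssymb,url}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\cF{\mathcal{F}}
\def\tH{\widetilde{H}}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gs}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\title{Frames of non-singular points in a finite hermitian space:\\ the range of the rational homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In this paper, we find the degrees in which the frame complex of a hermitian space $\F_{q^2}^{n}$ has rational homology. Piterman and Welker proved that its reduced frame poset is Cohen--Macaulay over $\Q$ if $n\leq q$, and that it is not if $n\geq q^2-q+1$. We close this gap for every $q$: the poset is Cohen--Macaulay over $\Q$ if and only if $n\leq q$. We also prove that the homology in degree $n-2$ is non-zero for all $n\geq2$ and $q\geq3$. For odd $q$ we decide every degree: if $n=k+r$ with $k,r\geq1$, then the reduced homology in degree $k-1$ is non-zero if and only if $k\geq\frac{q^r-(-1)^r}{q+1}$. Hence Garland's vanishing bound is sharp in all degrees. For even $q\geq4$ we decide all degrees except at most one.
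\end{abstract}

\section{Introduction}

The totally isotropic subspaces of a finite classical space form a building, and the Solomon--Tits theorem places all of its reduced homology in one degree. Complexes made of non-singular subspaces are less well understood. A basic example is the \emph{frame complex} $\cF_n$ of a non-degenerate hermitian form on $\F_{q^2}^n$, whose simplices are the sets of pairwise orthogonal non-singular points. For $n\geq 2$ it collapses onto a subcomplex of dimension $n-2$. It is also homotopy equivalent to the \emph{reduced frame poset} $\widehat{\cF}_n$, which consists of the non-empty simplices of size different from $n-1$ and has dimension $n-2$ (see \cite[Section 2]{pw}).
\par The complex is of interest in finite group theory. As explained in \cite{pw}, showing that $\cF_n$ has homology in degree $n-2$ is a step on the route that Aschbacher and Smith \cite{as} proposed for the unitary groups in Quillen's conjecture. For odd primes these groups have been dealt with by D\'iaz Ramos \cite{dr}, who works in the poset of elementary abelian $p$-subgroups. The frame complex itself was studied by Piterman and Welker \cite{pw}. They computed the eigenvalues of the orthogonality graph, applied Garland's method \cite{garland}, and obtained the following result.

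\begin{theorem}[\cite{pw}]\label{th:pw}
If $2\leq n\leq q$, then $\widehat{\cF}_n$ is Cohen--Macaulay over $\Q$; in particular $\tH_i(\cF_n;\Q)=0$ for $i\leq n-3$. If $q\geq3$ and $n\geq q^2-q+1$, then $\widehat{\cF}_n$ is not Cohen--Macaulay over $\Q$.
\end{theorem}

They also found homology in degree $n-3$ for $(n,q)=(3,2),(4,2),(4,3)$. In general this leaves three questions. What happens for $q<n\leq q^2-q$? Is the homology in degree $n-2$ non-zero for all $n$? And which lower degrees occur when $n$ is large?
\par We answer the first two questions for every $q$, and the third for every odd $q$. More precisely, for odd $q$ and $k,r\geq1$ we will show that
\begin{equation}\label{eq:main}
    \tH_{k-1}(\cF_{k+r};\Q)\neq0\quad\Longleftrightarrow\quad k\geq\frac{q^r-(-1)^r}{q+1}\:.
\end{equation}
For even $q$ the same equivalence holds if $r$ is even, and also if $r=1$ and $q\geq4$. For even $q$ and odd $r\geq3$ we obtain only bounds. These leave at most one degree undecided if $q\geq4$, and they determine the lowest non-zero degree if $q=2$. The results are given in Theorem \ref{th:main} and Corollaries \ref{cor:cm} and \ref{cor:degrees}. They are a counterpart of the descriptions of the rational homology of matching complexes by Bouc \cite{bouc} and of chessboard complexes by Friedman and Hanlon \cite{fh}.
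\par Our method resembles an idea from the Anzahl theorems of De Boeck and Van de Voorde \cite{dbvdv}. To solve a counting problem about non-singular subspaces, they fix a subspace $\pi$ which is allowed to be $i$-singular for any $i$, and follow it down through non-singular hyperplanes. We do something similar with chains instead of cardinalities. Adding a point to a frame amounts to passing to a non-singular hyperplane of the orthogonal complement of that frame, and we carry a fixed subspace $\pi$ along. The possible positions of $\pi$ then make up a graded algebra, whose Koszul homology detects homology of $\cF_n$. The classes at the threshold in \eqref{eq:main} come from the most singular choice of $\pi$. We use three known ideas: the link between such complexes and Koszul homology, which is familiar for matching complexes (see \cite{rr}); the test for non-zero Koszul classes of Ein, Erman and Lazarsfeld \cite{eel}; and the Weil representation of the unitary groups \cite{gerardin}.
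\par Section \ref{sec:preliminaries} contains the notation, the vanishing bound and the passage to Koszul complexes. In Section \ref{sec:algebra} we construct the algebras and prove an Anzahl theorem for them. In Section \ref{sec:homology} we prove the main result, and then derive the Cohen--Macaulay range and the list of non-zero degrees.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Forms and frames}

We write $V_l=\F_{q^2}^l$, equipped with the hermitian form $f(x,y)=\sum_i x_iy_i^q$, and we write $U_l$ for its group of isometries. Thus $U_1$ is the cyclic group of the $q+1$ scalars of norm $1$. We identify $V_{l+m}$ with the orthogonal sum $V_l\oplus V_m$. All dimensions are vector space dimensions, and a \emph{point} is a $1$-space.

\begin{definition}
A subspace $\pi$ of $V_l$ is \emph{$i$-singular} if its radical $\pi\cap\pi^\perp$ has dimension $i$. It is \emph{non-singular} if $i=0$ and \emph{totally isotropic} if $i=\dim\pi$. A \emph{$k$-frame} is a set of $k$ pairwise orthogonal non-singular points. The frames of $V_n$ are the simplices of $\cF_n$.
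\end{definition}

The subspaces $\pi$ and $\pi^\perp$ have the same radical. By Witt's theorem every isometry between subspaces of $V_l$ extends to an element of $U_l$. In particular $U_l$ is transitive on the non-singular $d$-spaces and on the ordered $k$-frames.
\par We denote by $C_k$ the complex vector space spanned by the oriented $k$-frames of $V_n$, with $C_0=\C$. The homology of this chain complex at $C_k$ is $\tH_{k-1}(\cF_n;\C)$. It vanishes if and only if the rational homology does, so from now on we omit the coefficients.

\subsection{Some useful functions}

We will need the following variant of the Gaussian binomial coefficient, in the notation of \cite{dbvdv}.

\begin{definition}
For integers $r\geq l\geq0$ we define
\[
    \gs{r}{l}{q}^{-}=\prod_{i=0}^{l-1}\frac{q^{r-i}-(-1)^{r-i}}{q^{i+1}-(-1)^{i+1}}\qquad\text{and}\qquad\nu_r=\frac{q^r-(-1)^r}{q+1}\:,
\]
and we put $\gs{r}{l}{q}^{-}=0$ if $l>r$.
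\end{definition}

Note that $\nu_r=\gs{r}{1}{q}^{-}$ and $\nu_{r+1}=q\nu_r+(-1)^r$. The sequence $\nu_1=1$, $\nu_2=q-1$, $\nu_3=q^2-q+1,\dots$ is non-decreasing. The space $V_r$ has $q^{r-1}\nu_r$ non-singular points, and
\begin{equation}\label{eq:order}
    |U_l|=q^{\binom{l}{2}}\prod_{i=1}^{l}\left(q^i-(-1)^i\right).
\end{equation}

\subsection{The vanishing bound}

The \emph{orthogonality graph} of $V_m$ has the non-singular points as vertices, with orthogonality as adjacency. It is regular of degree $q^{m-2}\nu_{m-1}$.

\begin{lemma}[{\cite[Theorems 1.1 and 1.3]{pw}}]\label{lem:eigenvalues}
Let $m\geq3$ and $(m,q)\neq(3,2)$. The orthogonality graph of $V_m$ is connected, and every eigenvalue other than the degree equals $q^{m-2}$, $(-1)^mq^{m-3}$ or $-q^{m-2}$. If $q=2$ and $m$ is even, then $q^{m-2}$ does not occur.
\end{lemma}

The next lemma is Garland's argument, which was applied to $\cF_n$ in \cite{pw}. We include the proof because we need the exact constant.

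\begin{lemma}\label{lem:garland}
Let $k,r\geq1$. If $k<\nu_r$, then $\tH_{k-1}(\cF_{k+r})=0$. If $q=2$ and $r$ is odd, then the same holds if $r=1$ or $k<2\nu_r$.
\end{lemma}
\begin{proof}
We view $C_k$ as the space of alternating functions $\varphi$ on ordered $k$-frames $(P_1,\dots,P_k)$. For each $i$, the points $P_l$ with $l\neq i$ have a non-singular $(r+1)$-space as orthogonal complement. Let $J_i\varphi(P_1,\dots,P_k)$ be the sum of the values obtained on replacing $P_i$ by any non-singular point of this space. Let $T_i\varphi(P_1,\dots,P_k)$ be the same sum, restricted to the points orthogonal to $P_i$. Expanding the boundary $\partial$ and the coboundary $\delta$ gives
\[
    \partial\delta\varphi=q^{r-1}\nu_r\,\varphi-\sum_{i=1}^{k}T_i\varphi\qquad\text{and}\qquad\delta\partial\varphi=\sum_{i=1}^{k}J_i\varphi\:.
\]
On all functions on ordered frames, $J_i-T_i$ is a direct sum of copies of $J-T$, where $J$ is the all-one matrix and $T$ is the adjacency matrix of the orthogonality graph of $V_{r+1}$. So, if $J-T\geq-\mu I$, then every eigenvalue of $\partial\delta+\delta\partial$ is at least $q^{r-1}\nu_r-k\mu$. The homology vanishes if this number is positive.
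\par If $k<\nu_r$, then $r\geq2$ and $(r,q)\neq(2,2)$, and by Lemma \ref{lem:eigenvalues} we can take $\mu=q^{r-1}$. If $q=2$ and $r\geq3$ is odd, we can take $\mu=q^{r-2}$. If $q=2$ and $r=1$, the graph is a single edge and we can take $\mu=0$.
\end{proof}

\subsection{Towers of representations}

For a representation $X$ of a finite group $G$ we denote by $X_G$ the space of coinvariants, that is, the largest quotient on which $G$ acts trivially. Over $\C$ the functor $X\mapsto X_G$ is exact, and $X_G$ is isomorphic to the space of fixed vectors.

\begin{definition}
Let $M$ be a finite-dimensional complex vector space and let $\eta\in\{1,-1\}$. A \emph{tower of sign $\eta$} on $M$ is a sequence of representations $\rho_l$ of $U_l$ on $M^{\otimes l}$, for $l\geq0$, such that
\[
    \rho_{l+m}(g\oplus h)=\rho_l(g)\otimes\rho_m(h)\qquad\text{and}\qquad\rho_2(s)(x\otimes y)=\eta\;y\otimes x\:,
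\]
where $s\in U_2$ interchanges the two coordinates. The \emph{algebra} of the tower is $A=\bigoplus_{l\geq0}A_l$, where $A_l=(M^{\otimes l})_{U_l}$ and the product is induced by the tensor product.
\end{definition}

We have $xy=\eta\,yx$ for $x,y\in A_1$. The tensor product of two towers is a tower, and its sign is the product of the two signs.

\begin{definition}
Let $A$ be the algebra of a tower of sign $\eta$. We put $K_{k,r}=\bigwedge^kA_1\otimes A_r$ if $\eta=1$, and $K_{k,r}=\Sym^kA_1\otimes A_r$ if $\eta=-1$. The \emph{Koszul differential} $\partial:K_{k,r}\to K_{k-1,r+1}$ is given by
\[
    \partial(x_1\cdots x_k\otimes y)=\sum_{i=1}^{k}(-\eta)^{i-1}\,x_1\cdots\widehat{x_i}\cdots x_k\otimes x_iy\:.
\]
The homology at $K_{k,r}$ is denoted by $H_{k,r}(A)$.
\end{definition}

\begin{lemma}\label{lem:koszul}
Let $A$ be the algebra of a tower on $M$ and let $n=k+r$. Then
\[
    H_{k,r}(A)\cong\left(\tH_{k-1}(\cF_n)\otimes M^{\otimes n}\right)_{U_n}.
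\]
In particular, if $H_{k,r}(A)\neq0$, then $\tH_{k-1}(\cF_{k+r})\neq0$.
\end{lemma}
\begin{proof}
Let $O_k$ be the permutation module on the ordered $k$-frames, and let $E_k$ be the ordered frame of the first $k$ coordinate points. The group $U_n$ is transitive on the ordered $k$-frames, and the stabiliser of $E_k$ is $U_1^k\times U_r$. Hence $z\mapsto E_k\otimes z$ induces an isomorphism
\[
    A_1^{\otimes k}\otimes A_r\longrightarrow\left(O_k\otimes M^{\otimes n}\right)_{U_n}.
\]
In the right hand side we have $gE_k\otimes z=E_k\otimes\rho_n(g)^{-1}z$. A permutation matrix that interchanges two adjacent coordinates acts on $M^{\otimes n}$ as $\eta$ times the interchange of the corresponding factors. So the orientation relations, which turn $O_k$ into $C_k$, say that interchanging two adjacent factors of $A_1^{\otimes k}$ is multiplication by $-\eta$. This gives $(C_k\otimes M^{\otimes n})_{U_n}\cong K_{k,r}$.
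\par The face of $E_k$ that omits the $i$-th point is carried to $E_{k-1}$ by moving coordinate $i$ to position $k$, which takes $k-i$ adjacent interchanges. The boundary map therefore becomes
\[
    x_1\cdots x_k\otimes y\longmapsto\sum_{i=1}^{k}(-1)^{i-1}\eta^{k-i}\,x_1\cdots\widehat{x_i}\cdots x_k\otimes x_iy\:,
\]
which is $\eta^{k-1}\partial$. The result follows from the exactness of coinvariants.
\end{proof}

We will combine three towers. First, for a character $\chi$ of $U_1$, the characters $\chi\circ\det$ form a tower of sign $\chi(-1)$ on $\C$. Secondly, the permutation representations of $U_l$ on the $j$-tuples of vectors, $\C[V_l^j]=\C[\F_{q^2}^j]^{\otimes l}$, form a tower of sign $1$.
\par The third tower comes from the Heisenberg group
\[
    \mathcal{H}_l=\{(v,t)\in V_l\times\F_{q^2}\mid t+t^q=f(v,v)\},\qquad(v,t)(v',t')=(v+v',t+t'+f(v,v'))\:,
\]
on which $U_l$ acts through the first component. It is the central product of $l$ copies of $\mathcal{H}_1$. Fix an irreducible representation $W$ of $\mathcal{H}_1$ with non-trivial central character. Then $\dim W=q$, and $W^{\otimes l}$ carries an irreducible representation $\tau_l$ of $\mathcal{H}_l$.

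\begin{lemma}[{\cite[Theorem 3.3 and Corollary 4.9.2]{gerardin}}]\label{lem:weil}
For every prime power $q$ there is a representation $\omega_l$ of $U_l$ on $W^{\otimes l}$ such that $\omega_l(g)\tau_l(h)\omega_l(g)^{-1}=\tau_l(gh)$ for all $g\in U_l$ and $h\in\mathcal{H}_l$, and such that the trace of $\omega_l(g)$ is $(-1)^l(-q)^{\dim\ker(g-1)}$.
\end{lemma}

\begin{corollary}
The representations $\omega_l$ form a tower of sign $-1$ on $W$.
\end{corollary}
\begin{proof}
By Schur's lemma, $\omega_{l+m}(g\oplus h)$ is a scalar multiple of $\omega_l(g)\otimes\omega_m(h)$. Both have the same non-zero trace, so they are equal. Likewise $\omega_2(s)$ is a scalar multiple of the interchange of the two factors. The first has trace $-q$ and the second has trace $q$.
\end{proof}

\section{Carrying a singular subspace along}\label{sec:algebra}

\subsection{The algebras}

From now on $\chi$ denotes a non-trivial character of $U_1$, and $\varepsilon\in\{0,1\}$.

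\begin{definition}
We put $\theta_l=\chi\circ\det$ if $\varepsilon=0$, and $\theta_l=(\chi\circ\det)\otimes\omega_l$ if $\varepsilon=1$. For $j\geq0$ we define $A(\chi,\varepsilon,j)$ as the algebra of the tower $\theta_l\otimes\C[V_l^j]$. This tower has sign $(-1)^\varepsilon\chi(-1)$.
\par For a vector $\xi$ in the space of $\theta_l$ and a tuple $b=(b_1,\dots,b_j)\in V_l^j$, the \emph{symbol} $[\xi;b]$ is the image of $\xi\otimes b$ in $A(\chi,\varepsilon,j)_l$. If $\varepsilon=0$ we write $[b]$ for $[1;b]$.
\end{definition}

The symbols satisfy
\[
    [\xi;b]=[\theta_l(g)\xi;gb]\quad\text{for }g\in U_l\qquad\text{and}\qquad[\xi;b]\,[\xi';b']=[\xi\otimes\xi';b\oplus b']\:.
\]
The component of degree $l$ is a direct sum with one summand for each $U_l$-orbit on $V_l^j$. The summand of $b$ is the space of coinvariants of $\theta_l$ under the stabiliser of $b$. In particular, if $\beta\in\F_{q^2}^j$ is non-zero, then its stabiliser in $U_1$ is trivial and $\xi\mapsto[\xi;\beta]$ is injective.
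\par If we write $V_{l+1}=\langle e\rangle\oplus V_l$ with $f(e,e)=1$, then multiplication by a symbol of degree $1$ reads
\begin{equation}\label{eq:product}
    [\xi';\beta]\,[\xi;b]=[\xi'\otimes\xi;\,b+\beta e]\:,\qquad\text{where}\quad b+\beta e=(b_1+\beta_1e,\dots,b_j+\beta_je)\:.
\end{equation}
Read from right to left, this projects the span of a tuple into the non-singular hyperplane $e^\perp$. The role of $\theta$ is to discard the positions of this span that have too much symmetry.

\begin{lemma}\label{lem:nofixed}
Let $P$ be the stabiliser in $U_2$ of an isotropic point $\langle v\rangle$, and let $Z$ be the stabiliser of the vector $v$.
\begin{enumerate}[label=(\roman*)]
    \item The group $P$ fixes no non-zero vector of $\theta_2$.
    \item The group $U_{\varepsilon+1}$ fixes no non-zero vector of $\theta_{\varepsilon+1}$.
    \item If $\varepsilon=1$, the vectors of $\theta_2$ fixed by $Z$ form a $1$-space.
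\end{enumerate}
\end{lemma}
\begin{proof}
In a hyperbolic basis starting with $v$, the group $P$ consists of triangular matrices with diagonal $(\zeta,\zeta^{-q})$, and there are $q$ of them for each $\zeta\in\F_{q^2}^*$. Those with $\zeta=1$ form $Z$. If $\zeta\neq1$, such a matrix fixes no non-zero vector, so it has trace $1$ in $\omega_2$. The traces of the elements of $Z$ in $\omega_2$ add up to $q^2+(q-1)(-q)=q$, which proves (iii). For both values of $\varepsilon$ it follows that the traces of the elements of $P$ in $\theta_2$ add up to $q\sum_\zeta\chi(\zeta^{1-q})$. This is zero, since $\zeta\mapsto\zeta^{1-q}$ is a homomorphism onto $U_1$ and $\chi$ is non-trivial. This proves (i). Statement (ii) is clear for $\varepsilon=0$ and follows from (i) for $\varepsilon=1$.
\end{proof}

Let $\Lambda$ be a non-singular $d$-space of $V_l$, and let $U(\Lambda)\leq U_l$ be the group fixing $\Lambda^\perp$ pointwise. This group is conjugate to $U_d\oplus1$, so the restriction of $\theta_l$ to it is a sum of copies of $\theta_d$. We will combine this with the following observation, which follows by averaging over $G$.
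\begin{equation}\label{eq:average}
\parbox{0.85\textwidth}{If $G\leq U_l$ fixes no non-zero vector of $\theta_l$, and $y\in\C[V_l^j]$ is fixed by $G$, then every $\xi\otimes y$ has image zero in $A(\chi,\varepsilon,j)_l$.}
\end{equation}

\begin{lemma}\label{lem:singular}
Suppose that $b\in V_l^j$ spans an $i$-singular $t$-space $\pi$. If $t+i+\varepsilon<l$, then $[\xi;b]=0$ for all $\xi$. If $\varepsilon=0$ and $t+i=l$, then $[b]\neq0$.
\end{lemma}
\begin{proof}
The space $\pi^\perp$ is an $i$-singular $(l-t)$-space. If $l-t-i\geq\varepsilon+1$, it contains a non-singular $(\varepsilon+1)$-space $\Lambda$. The group $U(\Lambda)$ fixes $b$, and the first statement follows from Lemma \ref{lem:nofixed}(ii) and \eqref{eq:average}.
\par If $t+i=l$, then $\pi=R^\perp$, where $R$ is the radical of $\pi$. An isometry that fixes $b$ acts trivially on $R^\perp$, and also on $V_l/R^\perp$, since this space is dual to $R$. So it has determinant $1$, and the second statement follows.
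\end{proof}

\subsection{An Anzahl theorem}

Lemma \ref{lem:singular} already determines the dimensions of all components. Sums like the one in the proof below, without the character $\chi$, are studied in \cite{fs}.

\begin{theorem}\label{th:dimension}
If $r=2j+\varepsilon$, then $\dim A(\chi,\varepsilon,j)_l=\gs{r}{l}{q}^{-}$ for all $l\geq0$.
\end{theorem}
\begin{proof}
Consider the polynomial
\[
    p_l(X)=\sum_{g\in U_l}\chi(\det g)\,X^{\dim\ker(g-1)}\:,
\]
which is monic of degree $l$. An element $g\in U_l$ fixes $q^{2j\dim\ker(g-1)}$ tuples in $V_l^j$. Averaging the character of $\theta_l\otimes\C[V_l^j]$, we find
\[
    \dim A(\chi,\varepsilon,j)_l=(-1)^{l\varepsilon}\,\frac{p_l\left((-q)^{2j+\varepsilon}\right)}{|U_l|}\:.
\]
A $j$-tuple spans an $i$-singular $t$-space with $i\leq t\leq j$. So by Lemma \ref{lem:singular} the left hand side is zero whenever $2j+\varepsilon<l$. Letting $j$ and $\varepsilon$ vary, we see that $(-q)^0,\dots,(-q)^{l-1}$ are roots of $p_l$, and hence $p_l(X)=\prod_{i=0}^{l-1}\left(X-(-q)^i\right)$. For $r\geq l$ this gives
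\[
    \left|p_l\left((-q)^r\right)\right|=q^{\binom{l}{2}}\prod_{i=0}^{l-1}\left(q^{r-i}-(-1)^{r-i}\right),
\]
and the result follows from \eqref{eq:order}.
\end{proof}

\section{The homology of the frame complex}\label{sec:homology}

\subsection{Proof of the main result}

We first give a criterion for a Koszul class to be non-zero. It is a form of the monomial argument in \cite{eel}.

\begin{definition}
Let $A$ be the algebra of a tower of sign $1$. A \emph{certificate of size $k$ in degree $r$} consists of elements $a\in A_r$ and $z_1,\dots,z_k\in A_1$, a linear functional $\alpha$ on $A_r$, and linear functionals $\lambda_1,\dots,\lambda_k$ on $A_1$, such that
\begin{enumerate}[label=(C\arabic*)]
    \item $z_ia=0$ for all $i$;
    \item $\alpha(a)\neq0$, and $\lambda_i(z_l)=\delta_{il}$ for all $i$ and $l$;
    \item for every $y\in A_{r-1}$, the functional $x\mapsto\alpha(xy)$ on $A_1$ lies in the span of $\lambda_1,\dots,\lambda_k$.
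\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:certificate}
If $A$ has a certificate of size $k$ in degree $r$, then $\tH_{k-1}(\cF_{k+r})\neq0$.
\end{lemma}
\begin{proof}
By (C1) the element $z_1\wedge\dots\wedge z_k\otimes a$ is a cycle. We define a functional on $K_{k,r}$ by
\[
    \Phi(x_1\wedge\dots\wedge x_k\otimes y)=\det\left(\lambda_i(x_l)\right)_{1\leq i,l\leq k}\,\alpha(y)\:.
\]
By (C2) it is non-zero on this cycle. Now let $y\in A_{r-1}$ and put $\lambda_0(x)=\alpha(xy)$. Expanding along the first row, we find
\[
    \Phi\left(\partial(x_0\wedge\dots\wedge x_k\otimes y)\right)=\det\left(\lambda_i(x_l)\right)_{0\leq i,l\leq k}\:,
\]
which is zero by (C3). So $\Phi$ vanishes on all boundaries. Hence $H_{k,r}(A)\neq0$, and we apply Lemma \ref{lem:koszul}.
\end{proof}

The next lemma shows that a vector in the radical allows us to enlarge a certificate at will.

\begin{lemma}\label{lem:enlarge}
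Let $j\geq1$ and $\chi(-1)=(-1)^\varepsilon$. Suppose that $A=A(\chi,\varepsilon,j)$ has a certificate of size $N$ in degree $r$ with the following properties: all $z_i$ are symbols, and $a=[\xi;b]$, where $b_1,\dots,b_j$ are linearly independent and $b_1$ lies in the radical of their span. Then $\tH_{k-1}(\cF_{k+r})\neq0$ for all $k\geq N$.
\end{lemma}
\begin{proof}
Choose $m$ with $q^{2m}-1\geq k-N$ and let $B=A(\chi,\varepsilon,j+m)$. We will construct a certificate of size $k$ in $B$. We write the symbols of $B$ as $[\xi';b';u]$, with $b'$ a $j$-tuple and $u$ an $m$-tuple. For $c\in\F_{q^2}^m$ and a vector $v$ we write $cv=(c_1v,\dots,c_mv)$. There are algebra homomorphisms $\iota_c:A\to B$ and $p:B\to A$, given by
\[
    \iota_c[\xi';b']=[\xi';b';cb'_1]\qquad\text{and}\qquad p[\xi';b';u]=\begin{cases}[\xi';b']&\text{if }u=0,\\0&\text{otherwise,}\end{cases}
\]
and $p\iota_0$ is the identity. We put
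\[
    \tilde a=\sum_{c\in\F_{q^2}^m}\iota_c(a)=\sum_{c\in\F_{q^2}^m}[\xi;b;cb_1]\:.
\]
Since $b_1\neq0$, we have $p(\tilde a)=a$.
\par We claim that every symbol $x=[\xi';\beta;\gamma]$ of degree $1$ with $\beta_1\neq0$ satisfies $x\tilde a=0$. In $V_{r+1}=\langle e\rangle\oplus V_r$ we put
\[
    v=b_1+\beta_1e\qquad\text{and}\qquad w_i=b_i-\beta_i\beta_1^{-1}b_1\quad\text{for }2\leq i\leq j\:.
\]
All entries of $b+\beta e$ lie in $\pi=\langle v,w_2,\dots,w_j\rangle$. Moreover $cb_1+\gamma e=(c-\beta_1^{-1}\gamma)b_1+\beta_1^{-1}\gamma v$. Using \eqref{eq:product} and shifting the summation variable, we get
\begin{equation}\label{eq:claim}
    x\tilde a=\sum_{c\in\F_{q^2}^m}\left[\xi'\otimes\xi;\;b+\beta e;\;cb_1+\beta_1^{-1}\gamma v\right].
\end{equation}
The vector $b_1$ is isotropic and orthogonal to $\pi$. It does not lie in $\pi$, because $b_1,v,w_2,\dots,w_j$ are linearly independent. So some $b^*\in\pi^\perp$ is not orthogonal to $b_1$, and $\Lambda=\langle b_1,b^*\rangle$ is a non-singular $2$-space in $\pi^\perp$. Let $G$ be the stabiliser of $\langle b_1\rangle$ in $U(\Lambda)$. It fixes $\pi$ pointwise and multiplies $b_1$ by scalars, so it permutes the tuples in \eqref{eq:claim}. By Lemma \ref{lem:nofixed}(i) it fixes no non-zero vector of $\theta_{r+1}$. The claim now follows from \eqref{eq:average}.
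\par For $i\leq N$ we put $\tilde z_i=\iota_0(z_i)$ and $\tilde\lambda_i=\lambda_i\circ p$. Write $z_i=[\xi';\beta]$. If $\beta_1\neq0$, then $\tilde z_i\tilde a=0$ by the claim. If $\beta_1=0$, then $\tilde z_i=\iota_c(z_i)$ for every $c$, and so $\tilde z_i\tilde a=\sum_c\iota_c(z_ia)=0$.
\par For $N<i\leq k$ we put $\tilde z_i=[\xi';(1,0,\dots,0);\gamma^{(i)}]$, where $\xi'\neq0$ and the $\gamma^{(i)}$ are distinct non-zero $m$-tuples. These symbols annihilate $\tilde a$ by the claim, and they lie in the kernel of $p$. They are non-zero and belong to distinct $U_1$-orbits. So we can choose a functional $\tilde\lambda_i$ with $\tilde\lambda_i(\tilde z_i)=1$ that vanishes on the summands of all other orbits.
\par With $\tilde\alpha=\alpha\circ p$, conditions (C1) and (C2) now hold. Condition (C3) holds because $\tilde\alpha(xy)=\alpha(p(x)p(y))$. The result follows from Lemma \ref{lem:certificate}.
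\end{proof}

We now give three constructions. The first uses a totally isotropic subspace and meets the bound of Lemma \ref{lem:garland}.

\begin{lemma}\label{lem:threshold}
Let $r\geq2$, and suppose that $r$ is even or $q$ is odd. Then $\tH_{k-1}(\cF_{k+r})\neq0$ for all $k\geq\nu_r$.
\end{lemma}
\begin{proof}
Write $r=2j+\varepsilon$, so $j\geq1$. There is a non-trivial character $\chi$ with $\chi(-1)=(-1)^\varepsilon$. Indeed, for $\varepsilon=0$ the group $U_1/\langle-1\rangle$ is non-trivial, and for $\varepsilon=1$ we have $q$ odd and can take $\chi$ faithful. By Theorem \ref{th:dimension} the algebra $A=A(\chi,\varepsilon,j)$ satisfies
\[
    \dim A_1=\nu_r\:,\qquad\dim A_r=1\:,\qquad A_{r+1}=0\:.
\]
Let $a=[\xi;b]$ be a non-zero symbol of degree $r$. If $b$ spans an $i$-singular $t$-space, then $t+i\geq2j$ by Lemma \ref{lem:singular}, and so $t=i=j$. Hence $b$ is a basis of a totally isotropic $j$-space. Let $z_1,\dots,z_{\nu_r}$ be a basis of $A_1$ consisting of symbols, let $\lambda_1,\dots,\lambda_{\nu_r}$ be the dual basis, and choose $\alpha$ with $\alpha(a)\neq0$. This is a certificate, and Lemma \ref{lem:enlarge} applies.
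\end{proof}

For even $q$ the tower with $\varepsilon=1$ always has sign $-1$, so this argument does not reach odd $r$. Instead we use a subspace whose radical is a hyperplane of it.

\begin{lemma}\label{lem:even}
Let $q\geq4$ be even and let $r\geq3$ be odd. Then $\tH_{k-1}(\cF_{k+r})\neq0$ for all $k\geq\nu_{r+1}-q+2$.
\end{lemma}
\begin{proof}
Write $r=2j+1$ and let $A=A(\chi,0,j+1)$, where $\chi$ is any non-trivial character. Its tower has sign $1$. By Lemma \ref{lem:singular}, $A_1$ has a basis with one symbol for each $U_1$-orbit of non-zero tuples, and there are $\nu_{r+1}$ of these. For $\delta\in\F_{q^2}^*$ we put $x_\delta=[0,\dots,0,\delta]$. The $x_\delta$ span a subspace $E$ of dimension $q-1$, with one basis vector for each value of the norm $\delta^{q+1}$. Let $z_1,\dots,z_{N-1}$ be the remaining basis symbols, so that $N=\nu_{r+1}-q+2$. Let $\lambda_1,\dots,\lambda_{N-1}$ be their coordinate functionals.
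\par Let $b$ be a basis of a totally isotropic $j$-space $R$ in $V_{2j}$, and put $w=[b,0]\in A_{2j}$. The tuple in $x_\delta w=[b,\delta e]$ spans a $j$-singular $(j+1)$-space of $V_r$. So $x_\delta w\neq0$ by Lemma \ref{lem:singular}, and different norms give different orbits. Hence $x\mapsto xw$ is an isomorphism from $E$ onto the sum of the summands of these $q-1$ orbits.
\par Choose $\delta,\delta'\in\F_{q^2}^*$ with different norms. We put $z_N=x_\delta$ and $a=x_{\delta'}w$. Let $\lambda_N$ be a functional on $A_1$ that vanishes on $z_1,\dots,z_{N-1}$ and takes the value $1$ on both $x_\delta$ and $x_{\delta'}$. Define $\alpha$ by $\alpha(xw)=\lambda_N(x)$ for $x\in E$, and by $\alpha=0$ on the summands of all other orbits. Then (C2) holds.
\par By Lemma \ref{lem:singular}, a symbol of degree $r+1=2j+2$ is zero unless its tuple spans a totally isotropic space. For $i<N$, one of the first $j$ vectors of the tuple of $z_ia$ is non-isotropic. The last vector of the tuple of $z_Na$ has norm $\delta^{q+1}+\delta'^{\,q+1}$, which is non-zero since $q$ is even. So (C1) holds.
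\par For (C3) it suffices to show that, for every symbol $y=[b',u]\in A_{2j}$, the functional $x\mapsto\alpha(xy)$ is a multiple of $\lambda_N$ on $E$. For $\kappa\in\F_{q^2}^*$ we have $x_\kappa y=[b',u+\kappa e]$. This tuple can lie in one of the $q-1$ orbits above only if $b'$ is a basis of a totally isotropic $j$-space and $u$ is orthogonal to $b'$. These conditions do not depend on $\kappa$. If they fail, the functional is zero on $E$. If they hold, then $u$ lies in the span of $b'$, as this span is its own orthogonal complement in $V_{2j}$. Choosing $g\in U_{2j}$ with $gb'=b$, we get $y=\chi(\det g)[b,u']$ with $u'\in R$. By Witt's theorem some element of $U_r$ fixes $b$ and maps $u'+\kappa e$ to $\kappa e$. It acts trivially on $R$, $R^\perp/R$ and $V_r/R^\perp$, so it has determinant $1$. Hence $x_\kappa y=\chi(\det g)\,x_\kappa w$ for all $\kappa$, and (C3) follows.
\par The tuple of $a$ is linearly independent and $b_1$ lies in the radical of its span, so Lemma \ref{lem:enlarge} applies.
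\end{proof}

For $r=1$ there is no room for a radical, and we use a tower of sign $-1$.

\begin{lemma}\label{lem:top}
If $q\geq3$, then $\tH_{k-1}(\cF_{k+1})\neq0$ for all $k\geq1$.
\end{lemma}
\begin{proof}
Choose a non-trivial character $\chi$ with $\chi(-1)=1$ and let $A=A(\chi,1,1)$. Its tower has sign $-1$. Let $(\beta,\beta')$ be a non-zero isotropic vector of $V_2$; both of its coordinates are non-zero. By Lemma \ref{lem:nofixed}(iii), the summand of $A_2$ belonging to this vector has dimension $1$. Fix a non-zero symbol $x=[\xi;\beta]$. Multiplication by $x$ maps the $q$-dimensional space $\{[\xi';\beta']\mid\xi'\in W\}$ into this summand, so its kernel has dimension at least $q-1\geq2$. Hence there is an element $y\in A_1$, linearly independent of $x$, with $xy=0$. It follows that $x^k\otimes y\in K_{k,1}$ is a cycle.
\par Choose functionals $\lambda$ and $\mu$ on $A_1$ with $\lambda(x)=\mu(y)=1$ and $\lambda(y)=\mu(x)=0$. The formula
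\[
    \Phi(z^k\otimes z')=\lambda(z)^{k-1}\left(\lambda(z)\mu(z')-\mu(z)\lambda(z')\right)
\]
defines a linear functional on $\Sym^kA_1\otimes A_1$, since it is homogeneous of degree $k$ in $z$ and linear in $z'$. The boundaries are spanned by the elements $\partial(z^{k+1}\otimes1)=(k+1)z^k\otimes z$, on which $\Phi$ vanishes, whereas $\Phi(x^k\otimes y)=1$. So $H_{k,1}(A)\neq0$, and we apply Lemma \ref{lem:koszul}.
\end{proof}

\begin{theorem}\label{th:main}
Let $k,r\geq1$.
\begin{enumerate}[label=(\roman*)]
    \item Suppose that $q$ is odd, or that $r$ is even, or that $r=1$ and $q\geq3$. Then $\tH_{k-1}(\cF_{k+r};\Q)\neq0$ if and only if $k\geq\nu_r$.
    \item Suppose that $q\geq4$ is even and $r\geq3$ is odd. Then $\tH_{k-1}(\cF_{k+r};\Q)$ is zero if $k<\nu_r$ and non-zero if $k\geq\nu_{r+1}-q+2$.
\end{enumerate}
\end{theorem}
\begin{proof}
The vanishing statements follow from Lemma \ref{lem:garland}. The non-vanishing statements follow from Lemmas \ref{lem:threshold}, \ref{lem:even} and \ref{lem:top}.
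\end{proof}

\subsection{The Cohen--Macaulay range and the connectivity}

We now return to the questions from the introduction, starting with the first two.

\begin{corollary}\label{cor:cm}
Let $n\geq2$.
\begin{enumerate}[label=(\roman*)]
    \item The poset $\widehat{\cF}_n$ is Cohen--Macaulay over $\Q$ if and only if $n\leq q$. If $n\geq q+1$, then $\tH_{n-3}(\cF_n;\Q)\neq0$.
    \item We have $\tH_{n-2}(\cF_n;\Q)\neq0$ if and only if $q\geq3$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $n\geq q+1$, then Theorem \ref{th:main}(i) applies with $r=2$ and $k=n-2\geq q-1=\nu_2$. So $\widehat{\cF}_n$, which has dimension $n-2$, has homology in degree $n-3$ and is not Cohen--Macaulay. The case $n\leq q$ is in Theorem \ref{th:pw}. Part (ii) follows from Lemmas \ref{lem:top} and \ref{lem:garland}.
\end{proof}

\begin{remark}
In \cite{pw} the Cohen--Macaulay property was shown to hold for $n\leq q$ and to fail for $n\geq q^2-q+1$. The previous corollary shows that the first of these bounds is the exact one. Non-zero rational homology forces non-zero homology over every field, so for $n\geq q+1$ the poset is not Cohen--Macaulay over any field.
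\end{remark}

For the third question we fix $n$ and let the degree vary.

\begin{corollary}\label{cor:degrees}
Let $n\geq2$, and let $r_0$ be the largest integer $r\geq1$ with $\nu_r+r\leq n$.
\begin{enumerate}[label=(\roman*)]
    \item If $q$ is odd, then $\tH_i(\cF_n;\Q)\neq0$ if and only if $n-r_0-1\leq i\leq n-2$.
    \item If $q\geq4$ is even, then the same holds, with one possible exception: the degree $i=n-r_0-1$, when $r_0\geq3$ is odd and $n-r_0<\nu_{r_0+1}-q+2$.
    \item If $q=2$ and $n\geq3$, then the lowest degree with non-zero reduced rational homology is $n-r_1-1$, where $r_1$ is the largest even integer with $\nu_{r_1}+r_1\leq n$.
\end{enumerate}
\end{corollary}
\begin{proof}
There is no reduced homology in degrees $-1$ and $n-1$, so we consider $i=n-r-1$ with $1\leq r\leq n-1$ and put $k=n-r$. The function $\nu_r+r$ is increasing, so $k\geq\nu_r$ if and only if $r\leq r_0$. This proves (i). For (ii) we note in addition that $r<r_0$ implies $k>\nu_{r_0}\geq\nu_{r+1}$, so that Theorem \ref{th:main}(ii) applies if $r\geq3$ is odd.
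\par For (iii), Theorem \ref{th:main}(i) gives non-zero homology for $r=r_1$, and zero homology for even $r>r_1$. If $r>r_1$ is odd, then $n<\nu_{r+1}+r+1$. Hence $k\leq\nu_{r+1}=2\nu_r-1$, and the homology vanishes by Lemma \ref{lem:garland}.
\end{proof}

\begin{remark}
For odd $q$ the number of degrees with non-zero reduced rational homology is $r_0$, which is $\log_qn+O(1)$. For instance, if $q=3$ the values of $\nu_r+r$ are $2,4,10,24,66,\dots$. So $\cF_n$ has such homology in exactly two degrees for $4\leq n\leq9$, in three degrees for $10\leq n\leq23$, and in four degrees for $24\leq n\leq65$.
\end{remark}

\begin{remark}
We have not determined the threshold for even $q$ and odd $r\geq3$. For $q\geq4$ it lies between $\nu_r$ and $\nu_{r+1}-q+2$ by Theorem \ref{th:main}(ii). For $q=2$ we only have the vanishing for $k<2\nu_r$ from Lemma \ref{lem:garland}, which shows that \eqref{eq:main} does not extend to all even $q$.
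\end{remark}

\end{document}
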